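# Dreaming lets a Hopfield model with bounded synapses recall almost one pattern per neuron

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hopfield network of $N$ neurons with clipped synapses can learn indefinitely, but it recalls only about the last $0.04N$ patterns. Marinari, Rossi and Zamponi found numerically that dreaming raises this number to $0.139N$. We prove that it can be raised to $\rho_0N$ for every $\rho_0<1$. We keep their Hebbian and anti-Hebbian updates, their clipping and their retrieval dynamics, and we change how dreams are generated: each dream is one noisy update of a random configuration. Light dreams, interleaved with learning, erase old patterns. Deep dreams then remove the interference among recent ones. The result holds after a stream of any length and over an exponentially wide range of sleep durations, and the recalled patterns have extensive basins of attraction. A variant with graded activity needs only $O(N)$ dreams.

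### Significance statement

Bounds on synaptic strength protect an associative memory from overload, and the known price is the loss of most of its capacity. We show that this loss can be avoided. If spontaneous activity takes over the task of forgetting, the bounds do little damage, and further spontaneous activity makes almost one memory per neuron retrievable. Each pattern needs to be seen only once.

## I. Introduction

The Hopfield model stores binary patterns as attractors of a recurrent network [1]. Hebbian couplings support about $0.138N$ random patterns, and beyond this load all of them are lost together [2]. A network that keeps receiving patterns therefore needs both a large capacity and a way to discard old information.

Unlearning addresses the first need by weakening the configurations that the network produces spontaneously [3,4]. Plakhov and Semenov proved that unlearning the local fields of random inputs turns the Hebbian matrix into the projector on the patterns [5], whose capacity is $N$ [6]. Nokura studied unlearning at high temperature [7]. The couplings that interpolate between the Hebb and projector rules [8,9] reach an estimated critical load of about $1.07$ [9,10]. These results concern a fixed set of patterns, and retrieval still collapses above the critical load.

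Forgetful, or palimpsest, memories address the second need. Parisi showed that clipping the synapses keeps about the last $0.04N$ patterns retrievable [11], and his model has since been solved at the replica symmetric level [12,13]. Exponentially decaying weights give about $0.05N$ [14]. With a non-Hebbian local rule, Storkey reported about $0.25N$ [15]. This is the largest palimpsest capacity we know of for unbiased patterns and one variable per synapse.

Marinari, Rossi and Zamponi recently brought the two approaches together [16]. In their simulations, unlearning spurious fixed points raises the number of patterns recalled by the clipped model from $0.043N$ to $0.139N$, without fine tuning and without catastrophic forgetting. A factor of seven still separates this value from the capacity of the projector rule.

Here we close that gap. The main idea is to let dreams, rather than the bounds, do most of the forgetting. The noise caused by clipping can then be made exponentially small, and unlearning can separate the recent patterns from everything else. Exponential forgetting [14] and the unlearning flow [5,8,9] are known ingredients. Our contribution is to prove that together they give a palimpsest capacity arbitrarily close to $N$, and that this survives hard clipping after every update.

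Section II defines the algorithm, Sec. III states the results, and Sec. IV discusses their scope. Complete proofs are in the Supplemental Material.

## II. Methods

The patterns $\xi^1,\dots,\xi^P$ are independent and uniform on $\{-1,1\}^N$. Each is presented once, and the load $\alpha=P/N$ is arbitrary. The couplings are symmetric, with $J_{ii}=0$. During retrieval, neurons are updated one at a time by

$$s_i\leftarrow \operatorname{sign}\Big(\sum_{j}J_{ij}s_j\Big),\tag{1}$$

and a neuron with zero field keeps its state. As in Ref. [16], the recognition rate $\rho$ is $1/N$ times the number of patterns from which Eq. (1) reaches a fixed point with fewer than $\epsilon N$ errors. That work uses $\epsilon=0.02$.

We prove a stronger property. A pattern is *retrieved with radius* $\delta_0$ if such a fixed point is reached from every cue with at most $\delta_0N$ errors, for every update order.

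Reference [16] has a synaptic bound $A$ and learning and dreaming parameters $\tau_l,\tau_d$. We multiply its couplings by $\tau_l/\sqrt N$, which does not affect Eq. (1), and set $\Lambda=A\tau_l$ and $\nu=\tau_l/(\tau_dN)$. Its two updates become

$$J_{ij}\leftarrow\operatorname{clip}\big(J_{ij}+\xi^\mu_i\xi^\mu_j/N\big),\qquad J_{ij}\leftarrow\operatorname{clip}\big(J_{ij}-\nu s_is_j\big),\tag{2}$$

where $s$ is a dream and clip is the projection on $[-\Lambda/\sqrt N,\Lambda/\sqrt N]$.

To generate a dream, we draw $\sigma$ uniformly from $\{-1,1\}^N$ and independent noises $z_i$ uniformly from $[-1,1]$. We then compute $h=J\sigma$ and set

$$s_i=\operatorname{sign}(m_i+z_i).\tag{3}$$

The drive $m_i$ may involve a self-excitation $d_i$ of neuron $i$. This variable increases by $1/N$ at each learning step and plays no role in retrieval. There are two kinds of dream:

- In a **light dream**, $m_i=\sigma_i/2+\beta h_i$ with a small gain $\beta$. Afterwards $d_i\leftarrow(1-\nu\beta)d_i$.
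- In a **deep dream**, $m_i=d_i\sigma_i+h_i$. Afterwards $d_i\leftarrow d_i-\nu m_i^2$.

All these operations are local. We write $M=J+\operatorname{diag}(d)$.

**Algorithm 1.**

1. Set $M=0$.
2. For $\mu=1,\dots,P$, learn $\xi^\mu$ and then unlearn $D_1$ light dreams.
3. Sleep: unlearn $D_2$ light dreams and then $D_3$ deep dreams.

The schedule does not depend on $P$, so sleep may begin at any time. We describe it by a forgetting rate $\gamma$, a scale factor $\omega$ and a sleep duration $t$:

$$\lambda=e^{-\gamma/N}=(1-\nu\beta)^{D_1},\qquad \omega=(1-\nu\beta)^{D_2},\qquad t=\nu\omega D_3 .$$

We always take $\omega\in[1/(2N),1/N]$. We also assume slow dreaming, meaning $\beta\le(tN)^{-4}$ and $\nu\le\beta^4$. These exponents are not optimized.

Below, $\|\cdot\|$ is the operator norm. An event holds *with overwhelming probability* if its probability is at least $1-e^{-cN}$ for $N\ge N_0$. The constants $c>0$ and $N_0$ may depend on the fixed parameters, but not on $P$.

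## III. Results

### A. Hebb rule

On average, the light dreams that follow a pattern multiply the couplings by $\lambda$. They thus act like the synaptic downscaling proposed in Ref. [17]. Step 2 of the algorithm closely follows the recursion

$$Y_{ij}\leftarrow\lambda\operatorname{clip}\big(Y_{ij}+\xi_i^\mu\xi_j^\mu/N\big)\quad(i\ne j),\qquad Y_{ii}\leftarrow\lambda(Y_{ii}+1/N),\tag{4}$$

started from $Y=0$. Fix $r\in(0,1)$ and call the last $n=\min(P,\lceil rN\rceil)$ patterns *recent*. Without clipping, their contribution to $Y$ would be

$$H=\frac1N\sum_{\mu\ \mathrm{recent}}w_\mu\,\xi^\mu(\xi^\mu)^T,\qquad w_\mu=\lambda^{P-\mu+1}.\tag{5}$$

For fixed $\gamma$ and $\Lambda$, a small but finite fraction of the synapses hits the bound during any stretch of $N$ patterns. The resulting errors are correlated across synapses. Our first result controls their collective effect.

**Proposition 1.** *There is an absolute constant $C_*$ such that, for fixed $\gamma\ge1$ and $\Lambda\ge4$ and for every $P$, with overwhelming probability*

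$$\|Y-H\|\le C_*e^{-\gamma r}.$$

When clipping is the only source of forgetting, the same parameter sets both the memory span and the noise, whose variance is about $0.052A^2$ [13]. Light dreams remove this constraint. By Proposition 1, the clipping noise and all the older patterns together are no stronger than a constant times the weight of a pattern of age $rN$.

### B. Dreaming

Deep dreams approximately map each eigenvalue $x$ of $M/\omega$ to $x/(1+tx)$. They equalize the directions with weight well above $1/t$ and leave the much weaker ones negligible. This gives our main result.

**Theorem 1.** *Fix $0<\rho_0<r<1$ and $\epsilon>0$. There are constants $\Gamma\ge1$ and $\delta_0>0$, depending only on $r$ and $\epsilon$, with the following property. Fix $\Lambda\ge4$, $\gamma\ge1$ and $t$ such that*

$$\Gamma e^{\gamma\rho_0}\le t\le e^{\gamma r}/\Gamma .\tag{6}$$

*Then, for every $P$, with overwhelming probability Algorithm 1 makes each of the last $\min(P,\lfloor\rho_0N\rfloor)$ patterns retrieved with radius $\delta_0$. In particular,*

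$$\rho\ge\min(\alpha,\rho_0)-1/N .$$

There is no catastrophic forgetting, since the bound is uniform in the load. No balance between learning and dreaming is needed either. The window (6) is nonempty once $\gamma\ge2\ln\Gamma/(r-\rho_0)$, and the ratio of its endpoints grows exponentially with $\gamma$.

The parameters $\Lambda,\gamma,t$ do not depend on $N$. Nor does the result rely on information hidden in the fine digits of the learned couplings: at the end of step 2, they may be randomly rounded to a number of levels independent of $N$ (see the Supplemental Material).

For $A=0.4$, the condition $\Lambda\ge4$ means $\tau_l\ge10$. The clipped simulations of Ref. [16] use $A=0.4$ and $\tau_l=1$. Those values are covered if the forgetting rate grows slowly with $N$, and recall then becomes exact.

**Theorem 2.** *Fix any $\Lambda>0$ and $0<\rho_0<r<1$. Let*

$$\gamma=\gamma_1\ln N,\qquad t=e^{\gamma(\rho_0+r)/2},$$

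*with a fixed $\gamma_1\ge\max\{8/\Lambda^2,\,4/(r-\rho_0)\}$. For large $N$ and every $P$, with probability at least $1-2/N$, each of the last $\min(P,\lfloor\rho_0N\rfloor)$ patterns is retrieved with radius $\delta_0(r)>0$ and with no errors.*

In both theorems, a polynomial number of dreams per pattern and per sleep suffices, but the degree is high. This cost comes from averaging binary activity, and it disappears in the following *graded version* of the algorithm. Replace the $D_1$ light dreams by the multiplication $M\leftarrow\lambda M$, and the $D_2$ light dreams by $M\leftarrow\omega M$. Replace the deep dreams by $D$ updates

$$M\leftarrow M-\frac{mm^T}{\omega D/t+\sigma\cdot m},\qquad m=M\sigma,\tag{7}$$

each with a fresh $\sigma$ and followed by clipping of the off-diagonal entries. This is the rule of Ref. [5] with one global normalization factor.

**Theorem 3.** *After enlarging $\Gamma=\Gamma(r,\epsilon)$, Theorem 1 holds for the graded version with any $D\ge\Gamma N$.*

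### C. Learning and dreaming

So far the network has slept once, at an arbitrary time. It can also sleep after every pattern, provided that each sleep is followed by *replay*. By this we mean $D_3$ deep dreams and then $D_2$ light dreams, all freshly generated, with $\nu$ replaced by $-\nu$. Replay reinforces spontaneous activity and does not use the patterns.

One cycle now consists of a learning step, $D_1$ light dreams, sleep and replay. Retrieval is tested at the end of sleep.

**Theorem 4.** *For the parameters of Theorem 1 there is $c>0$ such that, with overwhelming probability, its conclusion holds simultaneously in all cycles $P\le e^{cN}$.*

A single repeated cycle therefore maintains a sliding window of $\rho_0N$ retrievable memories for an exponentially long time. Unlike Theorem 1, this result needs matched amounts of sleep and replay.

## IV. Discussion

We have shown that dreaming can raise the recognition rate of a clipped Hopfield network to any value below one, at arbitrarily large load. The earlier values were $0.139$ for dreaming with clipping [16] and about $0.25$ for Storkey's palimpsest rule [15]. Bounded synapses and graceful forgetting are thus compatible with the full capacity of the projector rule. The gain comes from separating two tasks: light dreams decide which patterns are kept, and deep dreams remove the interference among them.

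The result has several limits. It concerns one-step dreams with an adaptive self-excitation, and does not determine the capacity attainable by unlearning fixed points as in Ref. [16]. The bound acts during learning, but sleep first scales the couplings down, so that it does not act during the deep dreams. This leaves Eq. (1) unaffected, although it requires synaptic changes that are polynomially small in $N$. Finally, the theorems are asymptotic, and we make no prediction for networks of a few hundred neurons.

We do not claim that $\rho=1$ is an upper bound. It would be interesting to know whether a forgetful network with one variable per synapse can exceed it, and whether the results extend to correlated patterns.

---

# Supplemental Material

## Probabilistic tools

Throughout, $N$ is large, $C$ denotes absolute constants, and $\|\cdot\|_F$ is the Frobenius norm. A *sign matrix* has independent uniform $\pm1$ entries. We use the following published facts.

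**(F1)** The unit sphere of $\mathbb R^k$ has a $1/4$-net with at most $9^k$ points. On such nets, $\|E\|\le2\max|u^TEv|$. For symmetric $E$, also $\|E\|\le2\max|u^TEu|$ [18, Ch. 4].

**(F2)** Let $g$ have independent centered entries of unit variance, with subgaussian norms bounded by an absolute constant. The Hanson–Wright inequality [18, Thm. 6.2.1] states that

$$\mathbb P\big(|g^TQg-\operatorname{tr}Q|>x\big)\le2\exp\Big[-C^{-1}\min\big(x^2/\|Q\|_F^2,\ x/\|Q\|\big)\Big].$$

**(F3)** An $N\times n$ sign matrix with $n\le N$ has norm at most $C\sqrt N$. For $D\ge N$ independent uniform sign vectors, $\|D^{-1}\sum\sigma\sigma^T-I\|\le C\sqrt{N/D}$. Each statement has probability at least $1-2e^{-N}$ [18, Thms. 4.4.5 and 4.6.1].

**(F4)** For $N'\ge n$ and $x>0$, the least singular value of an $N'\times n$ sign matrix exceeds $x(\sqrt{N'}-\sqrt{n-1})$, except with probability $(Cx)^{N'-n+1}+e^{-N'/C}$ [19, Thm. 1.1].

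We also need a martingale form of (F2). Let each $Q^\mu$ have zero diagonal and depend only on the patterns before $\mu$. Suppose that $\|Q^\mu\|_F\le a_\mu$, for deterministic numbers with $\max a_\mu\le a/N$ and $\sum a_\mu^2\le a^2/N$.

By (F2), the form $(\xi^\mu)^TQ^\mu\xi^\mu$ is conditionally centered and subexponential. Its conditional moment generating function is therefore at most $e^{C\theta^2a_\mu^2}$ for $|\theta|a_\mu\le1/C$. Multiplying these bounds and applying Markov's inequality gives

$$\mathbb P\Big(\Big|\sum_\mu(\xi^\mu)^TQ^\mu\xi^\mu\Big|>Ca\sqrt{x/N}\Big)\le2e^{-x},\qquad0\le x\le10N.\tag{S1}$$

## Noise produced by clipping

**Lemma 1.** *Let $\gamma\ge1$ and $N\ge4\gamma$. In Eq. (4), the probability that a given synapse is clipped during the last $n$ steps is at most $18\gamma e^{-\gamma\Lambda^2/2}$.*

*Proof.* Put $y=\sqrt NY_{ij}$ and $x_\mu=\xi^\mu_i\xi^\mu_j$. Clipping cannot increase the modulus, so

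$$\mathbb E\cosh(\theta y_\mu)\le\cosh(\theta\lambda/\sqrt N)\,\mathbb E\cosh(\theta\lambda y_{\mu-1}).$$

Since $\sum_{k\ge1}\lambda^{2k}\le N/(2\gamma)$, we get $\mathbb E\cosh(\theta y_\mu)\le e^{\theta^2/(4\gamma)}$ at all times.

Split the last $n$ steps into at most $9\gamma$ blocks of length at most $N/(4\gamma)$. In one block, relabel time so that the starting value is $y_0$. Up to and including the first clipping, the value submitted to the clip at step $k$ is $\lambda^{k-1}Z_k$, where

$$Z_k=y_0+N^{-1/2}\sum_{l\le k}\lambda^{1-l}x_l .$$

The squared increments of this martingale sum to at most $e^{1/2}/(4\gamma)\le1/(2\gamma)$. Hence $\mathbb E\cosh(\theta Z_k)\le e^{\theta^2/(2\gamma)}$. Doob's inequality with $\theta=\gamma\Lambda$ bounds the probability of $\max|Z_k|\ge\Lambda$ by $2e^{-\gamma\Lambda^2/2}$. Summing over the blocks gives the claim. ∎

*Proof of Proposition 1.* For $\Lambda\ge4$ and $\gamma\ge1$, the bound in Lemma 1 is at most $p=e^{-5\gamma}$. Call a pattern *old* if it is not recent. If there are old patterns, then $\lambda^n\le e^{-\gamma r}$. The diagonal entries of $Y-H$ are therefore at most $e^{-\gamma r}/\gamma$, and it remains to treat the off-diagonal part.

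*Martingale representation.* For $i\ne j$, write $Y_{ij}=F(x_1,\dots,x_P)$. The function $F$ is odd, so it has mean zero. Let $\partial_\mu F$ be half the difference between its values at $x_\mu=1$ and $x_\mu=-1$. Revealing the patterns in order gives

$$Y_{ij}=\sum_\mu x_\mu\,\mathbb E[\partial_\mu F\mid x_1,\dots,x_{\mu-1}].$$

Clipping is nondecreasing and 1-Lipschitz, so $0\le\partial_\mu F\le w_\mu/N$. The upper bound is attained if neither of the two trajectories is clipped from step $\mu$ onward. Thus

$$(Y-H)_{ij}=\sum_\mu G^\mu_{ij}\,\xi^\mu_i\xi^\mu_j,\qquad|G^\mu_{ij}|\le w_\mu/N,$$

where $G^\mu$ is symmetric and depends only on earlier patterns. We set $G^\mu_{ii}=0$.

For recent $\mu$, the quantity $N|G^\mu_{ij}|$ is also at most twice the conditional probability of a clipping during the last $n$ steps. Since it is at most one, $\mathbb E(NG^\mu_{ij})^2\le2p$.

Let $E^{\rm old}$ and $E$ be the sums over old and recent patterns. Their bilinear forms in $u,v$ have the form (S1), with $Q^\mu_{ij}=u_iv_jG^\mu_{ij}$.

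*Old patterns.* For unit vectors, $\|Q^\mu\|_F\le w_\mu/N$, so we may take $a=e^{-\gamma r}$. Equation (S1) with $x=6N$, together with (F1), gives $\|E^{\rm old}\|\le Ce^{-\gamma r}$ with overwhelming probability.

*Recent patterns.* For fixed $i$, the sequences $(\xi_i^\mu\xi_j^\mu)_\mu$ with $j\ne i$ are independent. By Hoeffding's inequality, except with probability $N^2e^{-2p^2N}$,

$$\sum_j(NG^\mu_{ij})^2\le3pN\qquad\text{for all }i\text{ and all recent }\mu.\tag{S2}$$

Replace $G^\mu$ by zero whenever it violates (S2). The new matrix still depends only on earlier patterns, and with overwhelming probability nothing has changed.

Let $\delta=\sqrt p$. Split each net vector as $u=u'+u''$, where $u'$ keeps the entries of modulus at most $(\delta N)^{-1/2}$. Then $u''$ has fewer than $\delta N$ nonzero entries, and

$$u^TEv=u'^TEv+u''^TEv'+u''^TEv''.$$

For each of the first two terms, (S2) gives $\|Q^\mu\|_F^2\le3p/(\delta N^2)$. Equation (S1) with $a=\sqrt{3p/\delta}$ and $x=6N$ bounds these terms by $Cp^{1/4}$, simultaneously for all net vectors.

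For the third term, take a net on every support of size $\lfloor\delta N\rfloor$. These nets contain at most $(9e/\delta)^{\delta N}$ points in total. Apply (S1) with $a=1$ and $x=3\delta N\ln(9e/\delta)$. By (F1), the third term is uniformly at most $C\sqrt{\delta\ln(9e/\delta)}$.

Altogether, with overwhelming probability,

$$\|E\|\le Ce^{-5\gamma/4}\sqrt{1+\gamma}\le Ce^{-\gamma}.$$

The three contributions add up to at most $C_*e^{-\gamma r}$. ∎

## Effect of light and deep dreams

If all $|m_i|\le1$, the variables $s_i$ in Eq. (3) are independent given $\sigma$, with means $m_i$. Averaging over $\sigma$ gives, for $i\ne j$,

$$\mathbb E\,s_is_j=\begin{cases}\beta J_{ij}+\beta^2(J^2)_{ij}&\text{in a light dream},\\ (M^2)_{ij}&\text{in a deep dream}.\end{cases}\tag{S3}$$

In a deep dream we also have $\mathbb E\,m_i^2=(M^2)_{ii}$.

**Lemma 2.** *Start from any $M$ whose off-diagonal entries respect the bound, and apply any prescribed sequence of learning steps and light dreams. Let $\bar M$ be the result when each light dream is replaced by multiplication by $q=1-\nu\beta$. With probability at least $1-N^2e^{-N}$, every entry of $M-\bar M$ has modulus at most $(\Lambda^2+1)\beta$.*

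*Proof.* The diagonals agree exactly. In a light dream $|m_i|\le1/2+\beta\Lambda\sqrt N\le1$, so (S3) applies, and $|(J^2)_{ij}|\le\Lambda^2$.

Fix $i\ne j$ and let $e=M_{ij}-\bar M_{ij}$. A learning step cannot increase $|e|$. Since $q\bar M_{ij}$ respects the bound, a light dream produces an error $e'$ with

$$|e'|\le\big|qe-\nu(s_is_j-\mathbb E\,s_is_j)\big|+\nu\beta^2\Lambda^2 .$$

By Hoeffding's lemma, for $\theta\ge0$,

$$\mathbb E\cosh(\theta e')\le e^{\theta\nu\beta^2\Lambda^2+\theta^2\nu^2/2}\ \mathbb E\cosh(q\theta e).\tag{S4}$$

Summing the geometric series gives $\mathbb E\cosh(\theta e)\le\exp[\theta\beta\Lambda^2+\theta^2\nu/(2\beta)]$ at all times. Hence

$$\mathbb P\big(|e|>\beta\Lambda^2+\beta\big)\le2e^{-\beta^3/(2\nu)}\le2e^{-N}.$$

A union bound over the pairs completes the proof. ∎

Define $\Phi_\tau(X)=X(I+\tau X)^{-1}$, which solves $\partial_\tau\Phi=-\Phi^2$.

**Lemma 3.** *Fix $L\ge1$ and let $t\ge1$. Suppose that the deep dreams start from $M=\omega X_0$, where the spectrum of $X_0$ lies in $[-1/(2t),L]$. With probability at least $1-2N^2e^{-N}$, they end at $M=\omega X$ with*

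$$\|X-\Phi_t(X_0)\|\le C_Lt^{-4}N^{-5},$$

*where $C_L$ depends only on $L$.*

*Proof.* Let $\omega X_k$ be the matrix after $k$ dreams, and stop the process if $\|X_k\|>L+1$. Before this happens, $|m_i|\le\omega(L+1)\sqrt N<1$. The updated couplings are at most $\omega(L+1)+\nu<\Lambda/\sqrt N$, so they are not clipped. With $\Delta=\nu\omega$, Eq. (S3) gives

$$X_{k+1}=X_k-\Delta X_k^2+Z_{k+1}-Z_k .$$

Here $Z_k$ is a matrix martingale with $Z_0=0$, and its increments have entries bounded by $2\nu/\omega$. There are $t/\Delta$ steps. The maximal Azuma inequality, applied to each entry, shows that with the stated probability

$$\max_k\|Z_k\|\le N\,\frac{2\nu}{\omega}\sqrt{2Nt/\Delta}\le8N^3\sqrt{\nu t}\le\zeta,\qquad\zeta:=8t^{-7}N^{-5}.$$

Write $\Phi^k=\Phi_{k\Delta}(X_0)$. For $0\le\tau\le t$ we have $\|\Phi_\tau(X_0)\|\le\max\{1/t,\,L/(1+L\tau)\}$. Therefore

$$\sum_k\Delta\|\Phi^k\|\le\ln(1+Lt)+2.$$

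Set $e_k=\|X_k-Z_k-\Phi^k\|$. One Euler step of the flow has error $O(\Delta^2L^3)$, and $\Delta\le\zeta$. As long as $e_k+\zeta\le1/t$, it follows that

$$e_{k+1}\le\big[1+\Delta(2\|\Phi^k\|+1/t)\big]e_k+C_L\Delta\zeta .$$

The product of the bracketed factors is at most $C_Lt^2$. Hence

$$e_k\le C_Lt^2(e_0+t\zeta).\tag{S5}$$

Since $e_0=0$, induction shows that $e_k+\zeta\le1/t$ throughout and that the process is never stopped. The claim follows. ∎

## Basins of attraction

The next lemma uses an energy barrier, in the spirit of Newman [20], and then excludes spurious fixed points inside the barrier. Put $K_0=(I+tH)^{-1}$.

**Lemma 4.** *There are $\kappa,\delta_0,\eta_0>0$, depending only on $r$, such that the following holds with overwhelming probability, uniformly in the choice of $t$ and $\gamma$. Let $\eta\le\eta_0$, and let $K$ be any symmetric matrix with $\|K-K_0\|\le\eta$. Let the off-diagonal couplings be a positive multiple of $-K_{ij}$. For every recent pattern with $tw_\mu\ge1/\eta$, the dynamics (1) takes every cue with at most $\delta_0N$ errors to a fixed point with at most $144\eta N/\kappa^2$ errors.*

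*Proof.* *Small principal submatrices.* Let $\Xi$ be the $N\times n$ matrix of recent patterns, and let $W=\operatorname{diag}(w_\mu)$. Put $k=\lfloor\delta N\rfloor$, with $\delta\le(1-r)/2$ to be chosen. For a set $S$ of $k$ neurons, let $\Xi_S$ consist of the corresponding rows. The Schur complement formula gives

$$\big[(K_0)_{SS}\big]^{-1}=I+\Xi_SB\,\Xi_S^T,\qquad B=\Big(\frac NtW^{-1}+\Xi_{S^c}^T\Xi_{S^c}\Big)^{-1}.$$

By (F4), there are $\kappa\in(0,1]$ and $c_r>0$, depending only on $r$, such that $\Xi_{S^c}^T\Xi_{S^c}\succeq\kappa NI$ except with probability $2e^{-c_rN}$. On this event,

$$\|B\|\le\frac1{\kappa N},\qquad\|B\|_F^2\le\frac1{\kappa^2N},\qquad\operatorname{tr}B\le\frac1\kappa .$$

For a unit vector $u\in\mathbb R^S$, the vector $g=\Xi_S^Tu$ is independent of $B$ and satisfies the hypotheses of (F2). Thus $|g^TBg-\operatorname{tr}B|\le1/20$, except with probability $2e^{-\kappa^2N/C}$.

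There are at most $(9e/\delta)^{\delta N}$ choices of $S$ and of a net vector $u$. For small enough $\delta=\delta(r)$, a union bound and (F1) give, with overwhelming probability,

$$\|\Xi_SB\,\Xi_S^T-(\operatorname{tr}B)I\|\le1/10\qquad\text{for all }S.$$

The spectrum of $(K_0)_{SS}$ then lies in $[\ell,11\ell/9]$, where $\ell=(1.1+\operatorname{tr}B)^{-1}\ge\kappa/2.1$. Take $\eta_0\le\kappa/21$ and set $\kappa_S=0.9\ell$. We obtain

$$\kappa_SI\preceq K_{SS}\preceq\tfrac32\kappa_SI,\qquad\kappa_S\ge\kappa/3.\tag{S6}$$

The same bounds pass to subsets of $S$.

*Energy barrier.* Let $\xi=\xi^\mu$. We have $K_0\preceq(I+tw_\mu\xi\xi^T/N)^{-1}$ and $0\preceq K_0\preceq I$, so

$$\|K_0\xi\|^2\le\xi^TK_0\xi\le\frac N{1+tw_\mu}\le\eta N.$$

Consequently $\|K\xi\|\le2\sqrt{\eta N}$.

Every flip in Eq. (1) strictly decreases $\mathcal E(s)=s^TKs$, so the dynamics reaches a fixed point. Write a state with $f$ errors as $s=\xi-2y$, where $y$ equals $\xi$ on the erroneous sites and vanishes elsewhere. Then

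$$\mathcal E(s)-\mathcal E(\xi)=4y^TKy-4y^TK\xi,\qquad|y^TK\xi|\le2\sqrt{\eta Nf}.$$

Decrease $\eta_0$ so that $8\sqrt{\eta Nk}\le\kappa k/3$. For $f=k$, Eq. (S6) shows that the energy difference is at least $\kappa k$. For $f\le\kappa k/20$, the bound $\|K\|\le2$ shows that it is at most $0.4\kappa k+\kappa k/3<\kappa k$.

Set $\delta_0=\kappa\delta/21$. The number of errors changes by one at each flip, so a trajectory that starts with at most $\delta_0N$ errors never reaches $k$ errors.

*Fixed points inside the barrier.* At a fixed point, $s_i(Ks)_i\le K_{ii}$ for every $i$. Sum this inequality over the set $S$ of erroneous sites, on which $s_i=-y_i$:

$$2y^TKy-\sum_{i\in S}K_{ii}\le y^TK\xi .$$

By (S6), the left side is at least $\kappa f/6$. The right side is at most $2\sqrt{\eta Nf}$. Hence $f\le144\eta N/\kappa^2$. ∎

## Proofs of the theorems

By (F3), we may assume that $\|H\|\le L-1$ for an absolute constant $L$. Let $\omega X_0$ and $\omega X$ be the values of $M$ before and after the deep dreams, and put $K=I-tX$. The final couplings are then $J_{ij}=-(\omega/t)K_{ij}$.

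If $t\|X_0-H\|\le1/2$, the spectrum of $X_0$ lies in $[-1/(2t),L]$. Since $I-t\Phi_t(X_0)=(I+tX_0)^{-1}$, the resolvent identity gives

$$\|K-K_0\|\le2t\|X_0-H\|+t\|X-\Phi_t(X_0)\|.\tag{S7}$$

For Algorithm 1, Lemma 2 gives

$$\|X_0-Y\|\le2(\Lambda^2+1)N^2\beta=O(t^{-4}N^{-2}).\tag{S8}$$

*Proof of Theorem 1.* Choose $\eta\le\eta_0$ with $144\eta/\kappa^2<\epsilon$. Proposition 1 and Eq. (6) give $t\|Y-H\|\le C_*/\Gamma$. For large $\Gamma$, Eqs. (S7) and (S8) and Lemma 3 then yield

$$\|K-K_0\|\le2C_*/\Gamma+o(1)\le\eta .$$

Each of the last $\min(P,\lfloor\rho_0N\rfloor)$ patterns has $tw_\mu\ge te^{-\gamma\rho_0}\ge\Gamma\ge1/\eta$. Lemma 4 completes the proof. ∎

This also proves the remark on rounding. Independent unbiased rounding to $b\ge2$ equally spaced levels adds a symmetric matrix whose entries above the diagonal are independent, centered and of size $O(\Lambda/(b\sqrt N))$. By Hoeffding's inequality and (F1), its norm is $O(\Lambda/b)$ with overwhelming probability. Equation (S7) absorbs this error for a sufficiently large $b$ independent of $N$.

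*Proof of Theorem 2.* By Lemma 1, the probability that any synapse is clipped during the last $n$ steps of Eq. (4) is at most $9\gamma N^{-2}\le1/N$. In the absence of such a clipping, $Y-H$ is $\lambda^n$ times the value of $Y$ before those steps. That value is zero if $n=P$, and it always has norm at most $\Lambda\sqrt N+1$.

Our choice of $\gamma_1$ gives $te^{-\gamma r}\le N^{-2}$ and $te^{-\gamma\rho_0}\ge N^2$. Equations (S7) and (S8) and Lemma 3 therefore let us apply Lemma 4 with $\eta=O(N^{-3/2})$. The number of errors is then $O(N^{-1/2})$, and so it is zero. ∎

*Proof of Theorem 3.* In the graded version, $X_0=Y$ exactly. For large $\Gamma$, Proposition 1 gives $X_0\succeq-I/(4t)$ and $\|X_0\|\le L$. Let $\sigma^l$ be the input of dream $l$, and put

$$R_k=\frac tD\sum_{l\le k}\sigma^l(\sigma^l)^T .$$

By (F3), $\|R_D-tI\|\le\eta't$ with $\eta'=C\Gamma^{-1/2}\le1/2$. In particular $0\preceq R_k\preceq2tI$, and so $I+R_k^{1/2}X_0R_k^{1/2}\succeq I/2$.

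The matrices $X_k=X_0(I+R_kX_0)^{-1}$ are therefore well defined. They are symmetric, with norm at most $L+4tL^2$, because

$$X_k=X_0-X_0R_k^{1/2}\big(I+R_k^{1/2}X_0R_k^{1/2}\big)^{-1}R_k^{1/2}X_0 .$$

With $\sigma=\sigma^{k+1}$, the Sherman–Morrison formula gives

$$X_{k+1}=X_k-\frac{X_k\sigma\sigma^TX_k}{D/t+\sigma^TX_k\sigma}.$$

The denominator is positive, since it equals $D/t$ times the ratio of the positive determinants of $I+R_{k+1}X_0$ and $I+R_kX_0$. This recursion is Eq. (7) for $M=\omega X_k$. No clipping occurs, because $\omega\|X_k\|=O(1/N)$.

Finally, $X=X_D$ satisfies

$$X-\Phi_t(X_0)=X\,(tI-R_D)\,\Phi_t(X_0).$$

Using $\|\Phi_t(X_0)\|\le1/t$, we get $\|X-\Phi_t(X_0)\|\le\eta'\|X\|$, and hence $t\|X-\Phi_t(X_0)\|\le2\eta'$. For large $\Gamma$, the right side of (S7) is at most $\eta$, and we conclude as in Theorem 1. ∎

*Proof of Theorem 4.* For small $c$, Proposition 1, Lemma 4 and the bound on $\|H\|$ hold for all $P\le e^{cN}$, by a union bound. The dream estimates below are conditional on the past and fail with exponentially small probability, so the same union bound covers them.

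Let $M^{(P)}$ be the matrix at the onset of sleep in cycle $P$. Let $b_P$ be the largest modulus of an entry of $M^{(P)}-Y$, where $Y$ is given by Eq. (4) after $P$ patterns. We show by induction that $b_P=O(N^{-2})$ uniformly in $P$. This gives $\|M^{(P)}-Y\|=O(1/N)$, so the proof of Theorem 1 applies in every cycle.

Assume the bound in cycle $P$. By Lemma 2, $\omega X_0$ differs from $\omega M^{(P)}$ by $O(\beta)$ in each entry. The deep dreams then end at $\omega X$, with $\|X-\Phi_t(X_0)\|=O(N^{-5})$.

During deep replay the drift changes sign. The proof of Lemma 3 applies with the reference trajectory $\Phi^k=\Phi_{t-k\Delta}(X_0)$, because it uses only the norms of these matrices. Equation (S5), with $e_0=O(N^{-5})$ and fixed $t$, shows that $X$ returns to $X_0$ up to an error $O(N^{-5})$. At this point, $M$ differs from $\omega M^{(P)}$ by $O(N^{-4})$ in each entry.

During light replay, compare $M$ with $q^k\omega M^{(P)}$, where now $q=1+\nu\beta$. This reference respects the synaptic bound, since

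$$1-\nu\beta\ln(2N)\le q^{D_2}\omega=(1-\nu^2\beta^2)^{D_2}\le1 .$$

Inequality (S4) therefore still holds, and the diagonal is simply multiplied by $q$ at each step. Summing the geometric series bounds the final error by $q^{D_2}[O(N^{-4})+(\Lambda^2+1)\beta]$. As $q^{D_2}\le2N$, sleep followed by replay changes each entry of $M^{(P)}$ by $O(N^{-3})$.

The next learning step does not increase entrywise errors. The $D_1$ light dreams multiply them by $\lambda$ and add $O(\beta)$. Thus

$$b_{P+1}\le\lambda b_P+O(N^{-3}),$$

with a constant independent of $P$. Since $b_1=O(\beta)$ and $1-\lambda\ge\gamma/(2N)$, the induction closes. ∎
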